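\documentclass[reqno, a4paper, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linktocpage=true]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\ps}{p_{\mathsf S}(m,\sigma)}

\title[Higher order Hardy--H\'enon equations]{A short proof of the sharp existence criterion for the higher order Hardy--H\'enon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq 2m$, $\sigma>-2m$, and $p>1$. Ng\^o and Ye showed that the equation
\[
(-\Delta)^m u=|x|^\sigma u^p
\]
has a non-negative, non-trivial, classical solution in $\R^n$ exactly when $n>2m$ and
\[
p\geq \frac{n+2m+2\sigma}{n-2m}.
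\]
We give a short, self-contained proof of both implications. Below the threshold, the usual moving spheres procedure is replaced by one inequality for a continuous function of one real variable. At and above the threshold, Schauder's fixed point theorem solves a truncated integral equation up to an additive constant, and one integration by parts shows that this constant is non-negative.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the higher order Hardy--H\'enon equation
\begin{equation}\label{eqMAIN}
(-\Delta)^m u=|x|^\sigma u^p
\end{equation}
in $\R^n$, where $m\geq1$ is an integer, $p>1$, and $\sigma\in\R$. We keep the terminology of Ng\^o and Ye \cite{NY}. A \textbf{classical solution} is a function of class
\[
C^{2m}(\R^n)\ \text{ if }\sigma\geq0,\qquad C(\R^n)\cap C^{2m}(\R^n\backslash\{0\})\ \text{ if }\sigma<0,
\]
which satisfies \eqref{eqMAIN} at every $x\neq0$. A \textbf{distributional solution} is a function $u$ such that $u$ and $|x|^\sigma u^p$ are locally integrable and \eqref{eqMAIN} holds in $\mathcal D'(\R^n)$. All solutions to \eqref{eqMAIN} are understood to be \textbf{non-negative and non-trivial}. Nothing is assumed at infinity. Solvability is governed by the critical Sobolev exponent
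\[
\ps=
\begin{cases}
\dfrac{n+2m+2\sigma}{n-2m}&\text{ if } n>2m,\\
+\infty&\text{ if } n\leq 2m.
\end{cases}
\]

Let us recall some history. For $\sigma=0$, non-existence below this exponent is due to Gidas and Spruck \cite{GS81} when $m=1$, to Lin \cite{Lin98} when $m=2$, and to Wei and Xu \cite{WX99} in general. With a weight, it was proved by Reichel and Zou \cite{RZ00} for $m=1$, and by Dai and Qin \cite{DQ23} for $n>2m$ and $\sigma\geq0$. In the opposite direction, solutions were built from radial initial value problems by Ni \cite{Ni86} for $m=1$, by Liu, Guo and Zhang \cite{LGZ06} for $\sigma=0$, and by Villavert \cite{Vil14} for $\sigma>-2$. The whole range $\sigma>-2m$ was settled by the following two results of Ng\^o and Ye; see \cite[Theorems 1.4 and 1.6]{NY}.

\begin{theorem}[non-existence below the critical exponent]\label{thm-Liouville}
If $n\geq2m$, $\sigma>-2m$, and $1<p<\ps$, then \eqref{eqMAIN} has no classical solution.
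\end{theorem}

\begin{theorem}[existence from the critical exponent on]\label{thm-Existence}
If $n>2m$, $\sigma>-2m$, and $p\geq\ps$, then \eqref{eqMAIN} has a positive, radial, classical solution.
\end{theorem}

Our purpose is to give simpler proofs of both theorems.

For $n>2m$, the proof of Theorem \ref{thm-Liouville} in \cite{NY} first turns \eqref{eqMAIN} into an integral equation. It then quotes a radial symmetry result, derives a pointwise decay estimate, and ends with a Pohozaev identity. The most direct treatment of the integral equation that we know is the method of scaling spheres of Dai and Qin \cite{DQ23}; see also Yang \cite{Yang}. There one compares $u$ with its Kelvin transforms in spheres centered at the origin. The comparison is started with the Hardy--Littlewood--Sobolev inequality. It is continued past a limiting radius by a second argument, based on strict positivity and on sets of small measure. Finally, the resulting lower bound for $u$ is improved by iteration. A different route comes from the recent solution of the H\'enon--Lane--Emden conjecture in \cite{OAI26}, which Le \cite{Le26} extended to higher order Riesz kernels; see also \cite{Mit26}. That method covers systems, but it needs a localized virial identity and a delicate analysis of level sets along lines.

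Like \cite{RZ00, DQ23}, we use reflections to show that $|x|^{(n-2m)/2}u(x)$ is non-decreasing along rays. The difference lies in how this is shown. Let $M(\lambda)\geq0$ be the largest amount by which the comparison fails for the sphere of radius $e^\lambda$. Subcriticality gives, by a pointwise computation,
\[
M(\lambda)\leq M(\lambda)\,\Phi\big(M(\lambda)\big)\quad\text{for }\lambda\leq\Lambda,
\]
where $\Lambda$ is arbitrary and $\Phi(\mu)\to0$ as $\mu\to0$. So $M$ cannot take small positive values. Being continuous with limit $0$ at $-\infty$, it vanishes. This one inequality both starts and continues the comparison. It needs no Hardy--Littlewood--Sobolev inequality, no strict positivity, and no lower bound for $u$ at infinity. The monotonicity then contradicts the basic test function estimate at once, so no iteration, symmetry result, or Pohozaev identity is needed either.

The proof of Theorem \ref{thm-Existence} in \cite{NY} has two cases. The critical case is deduced from the existence of Hardy--Sobolev extremals. The supercritical case follows the scheme of \cite{ACDFGW} and passes through a Dirichlet problem on a ball. It uses Boggio's formula and Green function estimates, minimal solutions, a radial monotonicity theorem, a uniqueness theorem for small parameters, global bifurcation, and a blow-up argument. The shooting method of \cite{LGZ06, Vil14} does not apply as it stands when $\sigma\leq-2$, because it prescribes $\Delta^{m-1}u(0)$, which is then infinite.

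We treat all $p\geq\ps$ together. With $G$ the fundamental solution and $\psi_R$ a cut-off function, we solve
\[
u=c+G*\big(|x|^\sigma\psi_R u_+^p\big),\qquad u(0)=1,
\]
in which the constant $c$ is one of the unknowns. Schauder's theorem gives a solution for every $p>1$. The Pohozaev computation shows that $c\geq0$ when $p\geq\ps$, and it remains to let $R\to+\infty$. The principle that a Pohozaev identity keeps a solution from reaching zero is borrowed from the shooting arguments just cited. Fixed point schemes with a free additive constant are familiar in prescribed $Q$-curvature problems; see \cite{WY08, HM21}.

What we propose as new is the proof of Proposition \ref{prop-Monotone} and the construction in Section \ref{sec-Existence}. The reductions in Sections \ref{sec-Prelim} and \ref{sec-Integral} follow \cite{NY}, and we prove them in full. The sections are arranged in the following order.

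\tableofcontents

\section{Preliminaries}\label{sec-Prelim}

We write $B_R=\{|x|<R\}$ and $t_+=\max\{t,0\}$. Integrals with no domain indicated are over $\R^n$. Fix a smooth, radial, non-increasing function $\psi$ with $\psi=1$ on $B_1$ and $\psi=0$ outside $B_2$, and put $\psi_R=\psi(\cdot/R)$. The symbol $\lesssim$ hides constants depending only on $n,m,\sigma,p,\psi$. Set
\[
a=\frac{n-2m}2,\qquad \theta=\frac{2m+\sigma}{p-1},\qquad \tau=n+\sigma-(p+1)a.
\]
For $n>2m$ one checks that
\begin{equation}\label{eqTau}
\tau=a\big(\ps-p\big)=(p-1)(\theta-a).
\end{equation}

Apart from basic real analysis and distribution theory, we use three textbook facts.
\begin{itemize}
\item[(F1)] If $n>2m$, there is $c_{n,m}>0$ such that $G(x)=c_{n,m}|x|^{-2a}$ satisfies $(-\Delta)^mG=\delta_0$; see \cite[Chapter V]{Stein}. Since $0<2a\leq n-2$, the function $G$ is superharmonic.
\item[(F2)] A continuous map of a non-empty closed convex subset of a Banach space into itself has a fixed point if its image is precompact; see \cite[Corollary 11.2]{GT}.
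\item[(F3)] If $v$ is a distribution on an open set $\Omega$ and $\Delta v\in C^{j,\nu}_{\rm loc}(\Omega)$ with $j\geq0$ and $0<\nu<1$, then $v\in C^{j+2,\nu}_{\rm loc}(\Omega)$. This is Weyl's lemma combined with interior Schauder regularity; see \cite[Chapters 4 and 6]{GT}.
\end{itemize}
The proof of Theorem \ref{thm-Liouville} uses only (F1).

The first lemma is the standard test function estimate; compare \cite{MP01} and \cite[Lemma 2.1]{NY}.

\begin{lemma}\label{lem-Test}
Let $u$ be a distributional solution to \eqref{eqMAIN} and $f=|x|^\sigma u^p$. For all $R>0$,
\[
\int_{B_R}f\lesssim R^{n-2m-\theta}=R^{n+\sigma-p\theta}
\qquad\text{and}\qquad
\int_{B_{3R}\backslash B_{R/2}}u\lesssim R^{n-\theta}.
\]
\end{lemma}

\begin{proof}
Fix an integer $k\geq 2mp/(p-1)$ and let $\phi=\psi_R^k$. Then $\Delta^m\phi$ vanishes outside $B_{2R}\backslash B_R$, and $|\Delta^m\phi|\lesssim R^{-2m}\psi_R^{k-2m}\leq R^{-2m}\phi^{1/p}$. By the equation and H\"older's inequality,
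\begin{equation}\label{eqTest}
\int f\phi\lesssim R^{-2m}\int_{B_{2R}\backslash B_R}u\phi^{1/p}
\lesssim R^{\frac{p-1}p(n-2m-\theta)}\Big(\int_{B_{2R}\backslash B_R}f\phi\Big)^{1/p}.
\end{equation}
As $\int f\phi$ is finite, the first estimate follows. It gives $\int_{B_{3R}\backslash B_{R/2}}u^p\lesssim R^{n-p\theta}$, and H\"older's inequality yields the second.
\end{proof}

\begin{remark}
If $n-2m-\theta\leq0$, the lemma shows that $f\in L^1(\R^n)$. The right side of \eqref{eqTest} then tends to $0$ as $R\to+\infty$, so no distributional solution exists. This is \cite[Theorem 1.1]{NY} with its original proof.
\end{remark}

\section{From classical solutions to the integral equation}\label{sec-Integral}

We first check that the equation holds across the origin; compare \cite[Lemma 4.4]{NY}.

\begin{lemma}\label{lem-Origin}
If $n\geq2m$ and $\sigma>-2m$, every classical solution $u$ to \eqref{eqMAIN} is a distributional solution.
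\end{lemma}

\begin{proof}
The function $f=|x|^\sigma u^p$ is locally integrable because $\sigma>-n$. Let $v=u-u(0)$ and $\varphi\in C_0^\infty(\R^n)$. Since $(-\Delta)^mv=f$ away from the origin and $\int\Delta^m\varphi=0$,
\[
\int f(1-\psi_\epsilon)\varphi=\int u(-\Delta)^m\varphi-\int v(-\Delta)^m(\psi_\epsilon\varphi).
\]
The last integral is $O\big(\epsilon^{n-2m}\sup_{B_{2\epsilon}}|v|\big)$, which tends to $0$ with $\epsilon$.
\end{proof}

The next lemma is a case of \cite[Proposition 1.3]{NY}. The idea that decay of averages over annuli gives a representation formula is due to Caristi, D'Ambrosio and Mitidieri \cite{CAM08}.

\begin{lemma}[integral equation]\label{lem-Integral}
Let $n>2m$ and $\sigma>-2m$. If $u$ is a classical solution to \eqref{eqMAIN}, then
\begin{equation}\label{eqIntegral}
u(x)=\int G(x-y)|y|^\sigma u^p(y)\,dy\quad\text{for all }x\neq0.
\end{equation}
\end{lemma}

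\begin{proof}
By (F1), $(-\Delta)^m(\psi G)=\delta_0+h$ with $h$ smooth and supported in $\{1\leq|x|\leq2\}$. By scaling, $(-\Delta)^m(\psi_RG)=\delta_0+h_R$ with $h_R=R^{-n}h(\cdot/R)$. Convolving this compactly supported distribution with $u$ and using Lemma \ref{lem-Origin}, we get
\[
(\psi_RG)*f=u+h_R*u,\qquad f=|x|^\sigma u^p.
\]
Both sides are continuous away from the origin, where $f$ is locally bounded. Hence the identity holds at each $x\neq0$. For $R>2|x|$, Lemma \ref{lem-Test} gives
\[
|h_R*u(x)|\lesssim R^{-n}\int_{B_{3R}\backslash B_{R/2}}u\lesssim R^{-\theta}.
\]
As $\theta>0$, we obtain \eqref{eqIntegral} by monotone convergence when $R\to+\infty$.
\end{proof}

\section{Non-existence of classical solutions}\label{sec-Liouville}

\subsection{The equation on the cylinder}

Let $n>2m$ and let $u$ satisfy \eqref{eqIntegral}. We pass to the Emden--Fowler variables by setting
\[
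w(t,\omega)=e^{at}u(e^t\omega),\qquad (t,\omega)\in\R\times\Sph.
\]
For $x=e^t\omega$ and $y=e^s\zeta$ we have $|x-y|^2=e^{t+s}\big(2\cosh(t-s)-2\omega\cdot\zeta\big)$ and $dy=e^{ns}\,d\zeta\,ds$. Thus \eqref{eqIntegral} becomes
\begin{equation}\label{eqCylinder}
w(t,\omega)=\int_{\R}\int_{\Sph}K_{t-s}(\omega,\zeta)\,e^{\tau s}w^p(s,\zeta)\,d\zeta\,ds,
\end{equation}
where
\[
K_t(\omega,\zeta)=c_{n,m}\big(2\cosh t-2\omega\cdot\zeta\big)^{-a}.
\]
Two properties of this positive kernel matter. First, it is even in $t$ and decreasing in $|t|$. Second, because $n-2m<n-1$, the number
\[
\kappa=\int_{\Sph}K_0(\omega,\zeta)\,d\zeta=c_{n,m}\int_{\Sph}\frac{d\zeta}{|\omega-\zeta|^{n-2m}},
\]
which does not depend on $\omega$, is finite.

\subsection{Monotonicity along rays}

Here is the main step.

\begin{proposition}[monotonicity]\label{prop-Monotone}
Let $p>1$ and $\tau>0$. Suppose that $w\geq0$ is continuous, satisfies \eqref{eqCylinder}, and tends to $0$ as $t\to-\infty$, uniformly in $\omega$. Then $w$ is non-decreasing in $t$.
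\end{proposition}

\begin{proof}
For $\lambda\in\R$ define
\[
M(\lambda)=\sup_{r\geq0,\ \omega\in\Sph}\big[w(\lambda-r,\omega)-w(\lambda+r,\omega)\big],
\qquad
A(\lambda)=\sup_{t\leq\lambda,\ \omega\in\Sph}w(t,\omega).
\]
We must show that $M\equiv0$. Clearly $0\leq M\leq A<+\infty$, and $A(\lambda)\to0$ as $\lambda\to-\infty$.

Fix $\Lambda\in\R$ and consider only $\lambda\leq\Lambda$. If the first supremum is restricted to $r\leq L$, it becomes a continuous function of $\lambda$, and it changes by at most $A(\Lambda-L)$. Letting $L\to+\infty$, we see that $M$ is continuous on $(-\infty,\Lambda]$.

Split the integral in \eqref{eqCylinder} at $s=\lambda$. Since $K_t$ is even in $t$, we obtain the usual reflection identity (compare \cite{CLO06, Li04}):
\begin{equation}\label{eqReflection}
\begin{aligned}
&w(\lambda-r,\omega)-w(\lambda+r,\omega)\\
&\qquad=\int_0^{+\infty}\!\!\int_{\Sph}\big(K_{r-s}-K_{r+s}\big)(\omega,\zeta)\,
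e^{\tau(\lambda-s)}\big(\alpha^p-e^{2\tau s}\beta^p\big)\,d\zeta\,ds,
\end{aligned}
\end{equation}
where $\alpha=w(\lambda-s,\zeta)$ and $\beta=w(\lambda+s,\zeta)$. The integral converges absolutely by \eqref{eqCylinder}, and $0\leq K_{r-s}-K_{r+s}\leq K_0$ for $r,s\geq0$.

Consider a point $(s,\zeta)$ with $s>0$ at which $\alpha^p>e^{2\tau s}\beta^p$. There $\beta<e^{-2\tau s/p}\alpha$, and therefore
\[
\big(1-e^{-2\tau s/p}\big)\alpha\leq\alpha-\beta\leq M(\lambda).
\]
At the same point $\alpha\leq A(\Lambda)$ and
\[
\alpha^p-e^{2\tau s}\beta^p\leq\alpha^p-\beta^p\leq p\,\alpha^{p-1}M(\lambda).
\]
At all other points the integrand in \eqref{eqReflection} is non-positive. Inserting the two bounds for $\alpha$ and taking the supremum over $r$ and $\omega$, we arrive at
\begin{equation}\label{eqGap}
M(\lambda)\leq M(\lambda)\,\Phi\big(M(\lambda)\big)\quad\text{for all }\lambda\leq\Lambda,
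\end{equation}
where
\[
\Phi(\mu)=p\kappa\int_0^{+\infty}e^{\tau(\Lambda-s)}\min\Big\{A(\Lambda),\frac{\mu}{1-e^{-2\tau s/p}}\Big\}^{p-1}ds.
\]
Since $\tau>0$ and $p>1$, dominated convergence gives $\Phi(\mu)\to0$ as $\mu\to0^+$. Choose $\delta>0$ with $\Phi<1$ on $(0,\delta)$. By \eqref{eqGap}, $M$ takes no value in $(0,\delta)$ on the half-line $(-\infty,\Lambda]$. As $M$ is continuous and tends to $0$ at $-\infty$, it vanishes on this half-line. Finally, $\Lambda$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Liouville}]
Suppose that $u$ is a classical solution, and put $f=|x|^\sigma u^p$. By Lemma \ref{lem-Origin}, we may apply Lemma \ref{lem-Test}. If $n=2m$, it gives $\int_{B_R}f\lesssim R^{-\theta}$ with $\theta>0$. Letting $R\to+\infty$, we get $u\equiv0$, which is excluded.

Let $n>2m$. By \eqref{eqTau}, $\tau>0$ and $\theta>a$. The function $w$ satisfies \eqref{eqCylinder} by Lemma \ref{lem-Integral}. It tends uniformly to $0$ as $t\to-\infty$, because $a>0$ and $u$ is bounded near the origin. Proposition \ref{prop-Monotone} now says that
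\[
u(x)\leq R^au(Rx)\quad\text{for all }x\neq0\text{ and }R\geq1.
\]
For any fixed $\rho>0$, a change of variables and Lemma \ref{lem-Test} then give
\[
\int_{B_\rho}f\leq R^{pa-n-\sigma}\int_{B_{R\rho}}f\lesssim\rho^{n+\sigma-p\theta}R^{-p(\theta-a)}.
\]
Letting $R\to+\infty$, we again get $u\equiv0$.
\end{proof}

\section{Existence of classical solutions}\label{sec-Existence}

In this section $n>2m$ and $\sigma>-2m$, so that $\ps>1$. We set $\gamma=\frac12\min\{1,2m+\sigma\}$. None of the preceding lemmas is used.

\subsection{An estimate for radial potentials}

\begin{lemma}\label{lem-Potential}
Let $f$ be a measurable, radial, compactly supported function with $0\leq f\leq|x|^\sigma$, and let $V=G*f$. Then $V\in C(\R^n)\cap C^1(\R^n\backslash\{0\})$ is radial, and $0\leq V\leq V(0)$. Moreover, for each $L>0$ there is $C_L$, independent of $f$, such that
\begin{align}
|\nabla V(x)|\leq\big(|\nabla G|*f\big)(x)&\leq C_L\big(1+V(0)\big)|x|^{\gamma-1}&&\text{for }0<|x|\leq L,\label{eqGradient}\\
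|V(x)-V(x')|&\leq C_L\big(1+V(0)\big)|x-x'|^\gamma&&\text{for }|x|,|x'|\leq L.\label{eqHolder}
\end{align}
\end{lemma}

\begin{proof}
We have $V(0)<+\infty$ because $\sigma>-2m$. As $G$ is superharmonic, the mean of $V$ over any sphere centered at the origin is at most $V(0)$. Since $V$ is radial, this means $V\leq V(0)$. Together with Fatou's lemma, it shows that $V$ is continuous at the origin. Away from the origin $f$ is locally bounded, and $\nabla G\in L^1_{\rm loc}(\R^n)$. So $V$ is $C^1$ there, with $\nabla V=\nabla G*f$.

By scaling, the part of $(|\nabla G|*f)(x)$ coming from $|y|<2|x|$ is at most a constant times
\[
\int_{|y|<2|x|}|x-y|^{2m-1-n}|y|^\sigma dy\lesssim|x|^{2m+\sigma-1}\leq L^{2m+\sigma-\gamma}|x|^{\gamma-1}.
\]
For $|y|\geq2|x|$ we have $|\nabla G(x-y)|\lesssim|y|^{-1}G(y)\leq|x|^{\gamma-1}|y|^{-\gamma}G(y)$, and
\[
\int|y|^{-\gamma}G(y)f(y)\,dy\leq c_{n,m}\int_{B_1}|y|^{2m+\sigma-\gamma-n}dy+V(0)\lesssim1+V(0).
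\]
This proves \eqref{eqGradient}. Integrating it in the radial variable and using $\big||x|^\gamma-|x'|^\gamma\big|\leq|x-x'|^\gamma$, we get \eqref{eqHolder} after enlarging $C_L$.
\end{proof}

\subsection{The truncated equation}

\begin{lemma}\label{lem-Fixed}
For any $p>1$ and $R>0$, there exist a radial function $u\in C(\R^n)$ and a constant $c\in\R$ such that
\begin{equation}\label{eqTruncated}
u=c+G*\big(|x|^\sigma\psi_Ru_+^p\big),\qquad u\leq u(0)=1.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the closed convex set of radial functions $v\in C(\overline B_{2R})$ with $v\leq1$. For $v\in X$ define
\[
V_v=G*\big(|x|^\sigma\psi_Rv_+^p\big),\qquad Tv=1+V_v-V_v(0).
\]
Put $N=\int G(y)|y|^\sigma\psi_R(y)\,dy$. Lemma \ref{lem-Potential} gives $0\leq V_v\leq V_v(0)\leq N$, so $T$ maps $X$ into a bounded subset of $X$. By \eqref{eqHolder} and the Arzel\`a--Ascoli theorem, $T(X)$ is precompact. The map $T$ is continuous because, by Lemma \ref{lem-Potential} again,
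\[
|V_v-V_{v'}|\leq p\|v-v'\|_\infty\,G*\big(|x|^\sigma\psi_R\big)\leq pN\|v-v'\|_\infty.
\]
By (F2), $T$ has a fixed point $v$. Take $c=1-V_v(0)$ and $u=c+V_v$ on $\R^n$.
\end{proof}

The function $u$ may change sign. The next lemma excludes this in the range of Theorem \ref{thm-Existence}, and it is the only place where the size of $p$ matters.

\begin{lemma}[sign of the constant]\label{lem-Sign}
If $p\geq\ps$, then $c\geq0$ in \eqref{eqTruncated}.
\end{lemma}

\begin{proof}
Write $f=|x|^\sigma\psi_Ru_+^p$ and $V=G*f=u-c$. We compute
\[
J=\int f\,x\cdot\nabla u=\iint f(x)f(y)\,x\cdot\nabla G(x-y)\,dx\,dy
\]
in two ways. The double integral converges absolutely by \eqref{eqGradient}. Since $\nabla G$ is odd and $z\cdot\nabla G(z)=-2aG(z)$, symmetrizing in $x$ and $y$ gives
\[
J=\frac12\iint f(x)f(y)\,(x-y)\cdot\nabla G(x-y)\,dx\,dy=-a\int fV.
\]
On the other hand, $(p+1)f\nabla u=|x|^\sigma\psi_R\nabla(u_+^{p+1})$. We integrate by parts outside $B_\epsilon$. The boundary term is $O(\epsilon^{n+\sigma})$ and disappears as $\epsilon\to0$, so
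\[
J=-\frac1{p+1}\int|x|^\sigma\big[(n+\sigma)\psi_R+x\cdot\nabla\psi_R\big]u_+^{p+1}
\geq-\frac{n+\sigma}{p+1}\int fu\geq-a\int fu.
\]
The first inequality holds because $x\cdot\nabla\psi_R\leq0$. The second holds because $fu\geq0$ and, by \eqref{eqTau}, $\tau\leq0$. Comparing the two computations, we find
\[
c\int f=\int f(u-V)\geq0.
\]
Finally, $\int f>0$ since $u$ is continuous and $u(0)=1$.
\end{proof}

\subsection{Removing the truncation}

\begin{proof}[Proof of Theorem \ref{thm-Existence}]
Let $u_R=c_R+V_R$ be given by Lemma \ref{lem-Fixed}, where $V_R=G*f_R$ and $f_R=|x|^\sigma\psi_R(u_R)_+^p$. Lemma \ref{lem-Sign} gives
\[
0\leq V_R\leq u_R\leq u_R(0)=1.
\]
In particular $V_R(0)\leq1$, so the H\"older estimate \eqref{eqHolder} is uniform in $R$. Along a sequence $R\to+\infty$, the functions $u_R$ therefore converge locally uniformly to a radial function $u\in C^{0,\gamma}_{\rm loc}(\R^n)$ with $0\leq u\leq u(0)=1$.

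By dominated convergence, $f_R\to f=|x|^\sigma u^p$ in $L^1_{\rm loc}(\R^n)$. Since $(-\Delta)^mu_R=f_R$ in $\mathcal D'(\R^n)$, the limit $u$ is a distributional solution to \eqref{eqMAIN}. Fatou's lemma, applied to $u_R\geq G*f_R$, shows that $u\geq G*f>0$ everywhere.

Let $\Omega=\R^n$ if $\sigma\geq0$, and $\Omega=\R^n\backslash\{0\}$ if $\sigma<0$. Then $f\in C^{0,\nu}_{\rm loc}(\Omega)$ for some $\nu\in(0,1)$. Applying (F3) in turn to $\Delta^{m-1}u,\dots,\Delta u,u$, we get $u\in C^{2m}(\Omega)$. Thus $u$ is a classical solution.
\end{proof}

\section{Further remarks}

When $n>2m$, the proof of Theorem \ref{thm-Liouville} needs less than continuity at the origin. It also excludes solutions of class $C^{2m}(\R^n\backslash\{0\})$ such that
\[
u(x)=o\big(|x|^{-(n-2m)/2}\big)\quad\text{as }x\to0.
\]
Indeed, $|x|^\sigma u^p$ is then locally integrable, because $n+\sigma-pa=\tau+a>0$. The proof of Lemma \ref{lem-Origin} works with $v=u$, the last integral being $O(\epsilon^a)$. The assumption says exactly that $w\to0$ uniformly as $t\to-\infty$, and the other steps are unchanged.

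Sections \ref{sec-Integral}--\ref{sec-Existence} rely on the hypotheses $n\geq2m$ and $\sigma>-2m$. They do not address the questions raised in \cite{NY} about classical solutions for $n<2m$ or $\sigma<-2m$.

\end{document}
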